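\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Sharp Period Estimates for Strongly Damped Evolution Equations with Lipschitz Nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the optimal lower bound for periods of solutions of $\ddot u+\alpha A\dot u+Au=f(u,\dot u)$ in a Hilbert space, for every damping coefficient and every Lipschitz constant, and we describe the extremal orbits. This sharpens an estimate of \'Cwiszewski and Klinikowski and removes their compactness assumption. The least possible period is determined for each operator without simple eigenvalues, also under fractional damping. For simple eigenvalues we obtain an exact criterion near the optimal bound and show that it fails further away. Sharp estimates for beam equations are given as well.
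\end{abstract}

\section{Introduction}
A nonconstant $T$-periodic solution of $\dot u=f(u)$ in $\R^N$, where $f$ has Lipschitz constant $L$, satisfies $T\ge 2\pi/L$. This theorem of Yorke \cite{Y} remains true in Hilbert spaces, while in Banach spaces one has $T\geq 6/L$ (see Busenberg, Fisher and Martelli \cite{BFM}). For parabolic equations $\dot u+Au=f(u)$, with $A$ self-adjoint and $f$ Lipschitz on $D(A^\beta)$, Robinson and Vidal-L\'opez \cite{RV1,RV2} proved that $T\ge K_\beta L^{-1/(1-\beta)}$. Their constant was improved in \cite{CK}, and the optimal one was found by Herzog and Kunstmann \cite{HK}.

Here we deal with the strongly damped hyperbolic problem
\begin{equation}\label{hyp}
\ddot u+\alpha A\dot u+Au=f(u,\dot u),
\end{equation}
where $\alpha>0$, $A\ge0$ is a self-adjoint operator in a Hilbert space $X$, and
\begin{equation}\label{lip}
\|f(u_1,v_1)-f(u_2,v_2)\|\le L\bigl(\|A^{1/2}(u_1-u_2)\|^2+\|v_1-v_2\|^2\bigr)^{1/2}.
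\end{equation}
For positive $A$ with compact resolvent, the main result of \'Cwiszewski and Klinikowski \cite[Theorem 4]{CK} states that
\begin{equation}\label{CK}
T\ge L^{-1}\Bigl(1+\sqrt{(1+1/\sqrt2)(1+2/(\alpha L))}\Bigr)^{-2}.
\end{equation}
We know of no later improvement of \eqref{CK}. Our aim is to replace it with the best possible bound.

Throughout the paper $X$ is real. A complex space is treated as a real one, which doubles all multiplicities. We write $X^\beta:=D(A^\beta)$, with the graph norm and $A^0:=I$, and we denote by $E$ the spectral measure of $A$. It is convenient to begin with the more general equation
\begin{equation}\label{gen}
\ddot u+\alpha A^\theta\dot u+Au=f(u,\dot u).
\end{equation}
Fix $\theta,\beta,\gamma\in[0,1]$ and put $J(u,v):=(A^\beta u,A^\gamma v)\in X\times X$. A map $f:X^\beta\times X^\gamma\to X$ is called {\em admissible} if
$$
\|f(u_1,v_1)-f(u_2,v_2)\|\le L\|J(u_1-u_2,v_1-v_2)\|
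$$
for all arguments. Problem \eqref{hyp}--\eqref{lip} is the case $(\theta,\beta,\gamma)=(1,\frac12,0)$. A {\em solution} of \eqref{gen} is a function $u\in C(\R,X^\beta)\cap C^1(\R,X^\gamma)$ such that
\begin{equation}\label{weak}
\frac{d^2}{dt^2}\langle u,\varphi\rangle+\alpha\frac{d}{dt}\langle u,A^\theta\varphi\rangle+\langle u,A\varphi\rangle=\langle f(u,\dot u),\varphi\rangle
\quad\text{for all }\varphi\in D(A)
\end{equation}
in the sense of distributions. This includes the mild solutions used in \cite{CK}, since they satisfy the time-integrated equation. Let $T_*(A)\in[0,+\infty]$ be the infimum of the periods of nonstationary periodic solutions, taken over all admissible $f$.

For $\lambda\ge0$ and $\omega>0$ define $p(\lambda,\omega):=\lambda-\omega^2+i\alpha\omega\lambda^\theta$ and
\begin{align*}
h(\lambda,\omega)&:=L^2(\lambda^{2\beta}+\omega^2\lambda^{2\gamma})-|p(\lambda,\omega)|^2,\\
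s(\lambda,\omega)&:=L^2(\lambda^{2\beta}-\omega^2\lambda^{2\gamma})-p(\lambda,\omega)^2,\\
N(\omega)&:=\operatorname{rank}E\bigl(\{\lambda\ge 0\mid h(\lambda,\omega)\ge0\}\bigr).
\end{align*}

\begin{thm}\label{T-gen}
{\em (i)} If \eqref{gen}, with an admissible $f$, has a nonstationary $T$-periodic solution, then $N(2\pi n/T)\ge1$ for some integer $n\ge1$.

{\em (ii)} If $N(2\pi/T)\ge2$, then \eqref{gen} has a solution of minimal period $T$ for some linear admissible $f$.

Consequently, if $A$ has no simple eigenvalue, then $T_*(A)=\inf\{T>0\mid N(2\pi/T)\ge1\}$.
\end{thm}

\noindent This also identifies the exponents for which a period estimate exists.

\begin{cor}\label{C-range}
One has $\inf_A T_*(A)>0$ for all $\alpha,L>0$ if and only if
\begin{equation}\label{range}
\gamma<\theta,\qquad \beta<\theta+\tfrac12,\qquad\text{and}\qquad \beta<1\ \text{ or }\ \theta=1 .
\end{equation}
\end{cor}

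Both statements are proved in Section 2. In the rest of this introduction $(\theta,\beta,\gamma)=(1,\frac12,0)$. Let $\Omega$ be the positive root, unique by Descartes' rule of signs, of
\begin{equation}\label{cubic}
4\alpha^2\Omega^4(\Omega^2-L^2)=L^2(8\Omega^2+L^2),
\end{equation}
and set
$$
T_0(\alpha,L):=\frac{2\pi}{\Omega},\qquad \lambda_0:=\Omega^2\left(\sqrt{\frac{4+\alpha^2\Omega^2}{1+\alpha^2\Omega^2}}-1\right).
$$
In Section 3 we prove our main result.

\begin{thm}\label{T-main}
Every nonstationary $T$-periodic solution of \eqref{hyp}--\eqref{lip} satisfies
\begin{equation}\label{main}
T\ \ge\ T_0(\alpha,L)\ >\ \frac{2\pi}{\sqrt{L^2+\sqrt2\,L/\alpha}} .
\end{equation}
The bound $T_0$ is optimal for all $\alpha,L>0$. More precisely, $T=T_0$ occurs for some admissible $f$ if and only if $\dim\ker(A-\lambda_0I)\ge2$. In that case every nonstationary $T_0$-periodic solution is a circle
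$$
u(t)=u_0+\cos(\Omega t)\,v+\sin(\Omega t)\,w,\qquad v,w\in\ker(A-\lambda_0I),\quad v\perp w,\quad\|v\|=\|w\|.
$$
\end{thm}

\noindent As $\alpha L\to\infty$, one has $T_0\sim2\pi/L$, which is Yorke's bound. As $\alpha L\to0$, one has $T_0\sim 2^{3/4}\pi\sqrt{\alpha/L}$, whereas \eqref{CK} is only of order $\alpha$. For all parameters, $T_0$ is more than $33$ times the right-hand side of \eqref{CK} (see Remark \ref{R-comp}). The bound $T_0$ persists for any symmetric damping that dominates $\alpha A$, whether or not it commutes with $A$ (see Proposition \ref{P-form}).

Theorem \ref{T-gen} leaves a gap when $N=1$, that is, for simple eigenvalues. It is natural to ask whether linear maps produce the shortest periods in this case too. Section 4 shows that they do near $T_0$, but not in general. We shall see that $s$ does not vanish, so we may put $\rho:=h/|s|$.

\begin{thm}\label{T-simple}
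{\em (i)} Let $A$ have compact resolvent and eigenvalues $\lambda_1\le\lambda_2\le\dots$, repeated according to multiplicity. If $T=2\pi/\omega\le\frac87T_0$, then the following conditions are equivalent:
\begin{itemize}
\item[{\em (a)}] \eqref{hyp} has a nonstationary $T$-periodic solution for some admissible $f$;
\item[{\em (b)}] the same holds for some linear admissible $f$;
\item[{\em (c)}] $\rho(\lambda_j,\omega)+\rho(\lambda_k,\omega)\ge0$ for some $j\ne k$.
\end{itemize}

{\em (ii)} The constant $\frac87\approx1.143$ cannot be replaced by $2^{1/4}\approx1.189$. If $\lambda_k=k^4$, then there are $\alpha,L>0$ such that some admissible $f$ has a nonstationary solution of period less than $2^{1/4}T_0$, while no linear admissible $f$ has any nonstationary periodic solution.
\end{thm}

\noindent Thus $T_*(A)$ is the infimum of the periods satisfying (c) whenever that infimum is at most $\frac87T_0$. Beyond this range we do not determine $T_*(A)$ for operators with simple eigenvalues.

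Estimating differences of a periodic solution in an integral norm is classical (see \cite{BFM}), and Theorem \ref{T-gen} is a second order counterpart of the sharp parabolic result of \cite{HK}. The comparison of a Hermitian form with a symmetric one, which governs linear $f$, is known from the theory of the real stability radius \cite{BRQ,Q}. To reach nonlinear $f$ we compare a solution with its {\em reflections} in time.

In Section 5 we turn to beams. A beam with two transverse components attains $T_0$. For a scalar hinged beam we prove a stronger estimate, which is again sharp (Theorem \ref{T-beam}).

\section{Spectral criterion -- proof of Theorem \ref{T-gen}}
Let $z\cdot z'$ denote the complex {\em bilinear} extension of the scalar product to the complexification of $X$ or of $X\times X$, so that $\|z\|^2=z\cdot\bar z$. For $z$ in the complexification of $D(A)$ put $Y:=J(z,i\omega z)$, $P:=p(A,\omega)z$ and
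$$
H_\omega(z):=L^2\|Y\|^2-\|P\|^2,\qquad S_\omega(z):=L^2\,Y\cdot Y-P\cdot P .
$$
By the spectral theorem,
$$
H_\omega(z)=\int h(\lambda,\omega)\,d\|E(\lambda)z\|^2,\qquad S_\omega(z)=\int s(\lambda,\omega)\,d\bigl(E(\lambda)z\cdot z\bigr).
$$
For a $T$-periodic function $y$ we write $\omega:=2\pi/T$ and $y_n:=\frac1T\int_0^Te^{-in\omega t}y(t)\,dt$. A solution $u$ is nonstationary exactly when $u_n\neq0$ for some $n\ge1$.

\begin{lm}\label{L-refl}
Let $u$ be a $T$-periodic solution of \eqref{gen} with $f$ admissible. Then $u_n\in D(A)$ for $n\geq1$, and
\begin{equation}\label{refl}
\sum_{n\ge1}\Bigl(H_{n\omega}(u_n)-\re\bigl(e^{in\phi}S_{n\omega}(u_n)\bigr)\Bigr)\ge0\qquad\text{for all }\phi\in\R,
\end{equation}
the series being absolutely and uniformly convergent. In particular,
\begin{equation}\label{aver}
\sum_{n\ge1}H_{n\omega}(u_n)\ge0 .
\end{equation}
\end{lm}
\begin{proof}
Put $F(t):=f(u(t),\dot u(t))$. Taking Fourier coefficients in \eqref{weak}, with $\varphi\in E([0,R])X$, gives $p(A,n\omega)E([0,R])u_n=E([0,R])F_n$. Since $|p(\lambda,n\omega)|\ge\lambda-n^2\omega^2$, we may let $R\to\infty$ to get
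\begin{equation}\label{fourier}
u_n\in D(A),\qquad p(A,n\omega)u_n=F_n .
\end{equation}
Let $y$ be a continuous $T$-periodic function with values in a real Hilbert space. The $n$-th coefficient of $y(\phi/\omega-t)$ is $e^{-in\phi}\bar y_n$, so Parseval's identity yields
$$
\frac1T\int_0^T\|y(t)-y(\phi/\omega-t)\|^2dt=4\sum_{n\ge1}\bigl(\|y_n\|^2-\re(e^{in\phi}y_n\cdot y_n)\bigr).
$$
Apply this to $y=F$ and to $y=J(u,\dot u)$, whose coefficients are $J(u_n,in\omega u_n)$. By admissibility, the first integral is at most $L^2$ times the second. In view of \eqref{fourier} this is \eqref{refl}. Averaging over $\phi\in[-\pi,\pi]$ gives \eqref{aver}.
\end{proof}

The next lemma is a special case of the interpolation criterion of \cite{BRQ}. We include the short proof.

\begin{lm}\label{L-lin}
If $z\ne0$ and $H_\omega(z)\ge|S_\omega(z)|$, then $\re(e^{i\omega t}z)$ solves \eqref{gen} for some linear admissible $f$.
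\end{lm}
\begin{proof}
With $Y$ and $P$ as above, for every $\zeta\in\C$,
$$
L^2\|\re(\zeta Y)\|^2-\|\re(\zeta P)\|^2=\tfrac12\bigl(|\zeta|^2H_\omega(z)+\re(\zeta^2S_\omega(z))\bigr)\ge0 .
$$
Hence $K:\re(\zeta Y)\mapsto\re(\zeta P)$ is a well-defined linear map of norm at most $L$ on a subspace of $X\times X$ of dimension at most two. Extend $K$ by zero on the orthogonal complement and take $f:=KJ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-gen}]
(i) If $N(n\omega)=0$ for all $n\geq1$, then $H_{n\omega}(u_n)<0$ whenever $u_n\neq0$. This contradicts \eqref{aver}.

(ii) For large $R$, the range of $E(\{\lambda\le R\mid h(\lambda,\omega)\ge0\})$ contains a two-dimensional subspace. On its complexification $H_\omega\ge0$, and the complex quadratic form $S_\omega$ has a zero $z\ne0$ there. Now apply Lemma \ref{L-lin}.

Finally, the range of a spectral projection of rank one is the eigenspace of a simple eigenvalue. If there is no such eigenvalue, then $N\ge1$ implies $N\ge2$, and the formula for $T_*(A)$ follows from (i) and (ii).
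\end{proof}

\begin{proof}[Proof of Corollary \ref{C-range}]
Assume \eqref{range}. By Theorem \ref{T-gen}(i), it suffices to show that
$$
(\lambda^\beta+\omega\lambda^\gamma)/|p(\lambda,\omega)|\to0
$$
along every sequence $(\lambda,\omega)$ with $\omega\to\infty$. If $\lambda$ stays bounded, this is clear from $|p|\ge\omega^2-\lambda$. So let $\lambda\to\infty$. Then $\omega\lambda^\gamma/|p|\le\lambda^{\gamma-\theta}/\alpha\to0$. Moreover, $|p|\ge\alpha\lambda^{\theta+1/2}/\sqrt2$ if $\lambda\le2\omega^2$, and $|p|\ge\max\{\lambda/2,\alpha\omega\lambda^\theta\}$ otherwise. In both cases \eqref{range} gives $\lambda^\beta/|p|\to0$.

Conversely, let $L>\max\{1,\alpha\}$ and let $A$ have an unbounded sequence of double eigenvalues. If $\gamma\ge\theta$ or $\beta\ge\theta+\frac12$, then $h(\lambda,\sqrt\lambda)\geq0$ for $\lambda\ge1$. If $\beta=1>\theta$, then $h(\lambda,\omega)>0$ for any fixed $\omega$ and all large $\lambda$. In either case $T_*(A)=0$ by Theorem \ref{T-gen}(ii).
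\end{proof}

\section{Optimal period estimate -- proof of Theorem \ref{T-main}}
From now on $(\theta,\beta,\gamma)=(1,\frac12,0)$. Then
$$
h=(\lambda+\omega^2)(L^2-\Phi),\qquad\text{where}\quad\Phi(\lambda,\omega):=\frac{(\lambda-\omega^2)^2+\alpha^2\omega^2\lambda^2}{\lambda+\omega^2}.
$$
The imaginary part of $s=L^2(\lambda-\omega^2)-p^2$ vanishes only for $\lambda=0$ and $\lambda=\omega^2$. There $s$ equals $-L^2\omega^2-\omega^4$ and $\alpha^2\omega^6$, respectively. Hence $s$ is never zero.

\begin{lm}\label{L-min}
One has $\min_{\lambda\ge0}\Phi(\lambda,\omega)=\omega^2m(\alpha^2\omega^2)$, where
$$
m(a):=2\sqrt{(1+a)(4+a)}-2a-4
$$
is increasing and satisfies $0<m(a)<a/(a+2)$ for $a>0$. The minimum equals $L^2$ exactly when $\omega=\Omega$, and then it is attained only at $\lambda_0$.
\end{lm}
\begin{proof}
With $x:=\lambda/\omega^2$ and $a:=\alpha^2\omega^2$,
$$
\frac{\Phi}{\omega^2}=\frac{(1-x)^2+ax^2}{1+x}=(1+a)(1+x)+\frac{4+a}{1+x}-2a-4 .
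$$
The minimum is $m(a)$, attained only at $1+x=\sqrt{(4+a)/(1+a)}$. The middle expression shows that $m$ is positive and increasing. Squaring gives
$$
m^2+4(a+2)m=4a,
$$
so $m<a/(a+2)$. The function $\omega^2m(\alpha^2\omega^2)$ increases strictly from $0$ to $\infty$, so it takes the value $L^2$ exactly once. Substituting $m=L^2/\omega^2$ in the last display gives \eqref{cubic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}]
By Lemma \ref{L-min}, $h(\lambda,\omega)<0$ for all $\lambda\geq 0$ and $\omega\ge\Omega$, with the single exception $h(\lambda_0,\Omega)=0$. Theorem \ref{T-gen}(i) therefore gives $T\ge T_0$.

Next, \eqref{cubic} shows that $\Omega>L$ and $\alpha^2\Omega^4>2L^2$. Multiplying \eqref{cubic} by $\Omega^2-L^2$, we get
$$
4\alpha^2\Omega^4(\Omega^2-L^2)^2=L^2(8\Omega^4-7L^2\Omega^2-L^4)<8L^2\Omega^4 .
$$
Thus
\begin{equation}\label{two-sided}
\max\{L^2,\sqrt2L/\alpha\}<\Omega^2<L^2+\sqrt2L/\alpha,
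\end{equation}
which completes the proof of \eqref{main}.

If $\dim\ker(A-\lambda_0I)\ge2$, then $N(\Omega)\ge2$, and $T_0$ is attained by Theorem \ref{T-gen}(ii). Conversely, let $u$ be a nonstationary $T_0$-periodic solution. All terms in \eqref{aver} are nonpositive, so they all vanish. Hence $u_n=0$ for $n\ge2$, and $u_1\ne0$ satisfies $Au_1=\lambda_0u_1$. Now \eqref{refl} forces $S_\Omega(u_1)=s(\lambda_0,\Omega)\,u_1\cdot u_1=0$, so $u_1\cdot u_1=0$. For $u_1=(v-iw)/2$ this means that $v\perp w$ and $\|v\|=\|w\|>0$.
\end{proof}

\begin{rem}\label{R-comp}
The asymptotics of $T_0$ stated in Section 1 follow from \eqref{two-sided}. Put $c:=1+1/\sqrt2$ and $y:=\sqrt{1+2/(\alpha L)}>1$. Since $\Omega<Ly$, the ratio of $T_0$ to the right-hand side of \eqref{CK} exceeds
$$
2\pi(1+\sqrt c\,y)^2/y\ge2\pi(1+\sqrt c)^2>33 .
$$
Note also that the Lipschitz condition was used only between points of the orbit.
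\end{rem}

\begin{prop}\label{P-form}
Let $b$ be a continuous symmetric bilinear form on $X^{1/2}$ with $b(v,v)\ge\alpha\|A^{1/2}v\|^2$. Then \eqref{main} remains true if $\alpha\langle u,A\varphi\rangle$ is replaced by $b(u,\varphi)$ in the damping term of \eqref{weak}.
\end{prop}
\begin{proof}
Suppose that $\omega=2\pi/T>\Omega$. Let $n\geq 1$ be such that $u_n\ne0$, and put $\nu:=n\omega$ and $\lambda:=\|A^{1/2}u_n\|^2/\|u_n\|^2$. By density, the equation for $u_n$ may be tested with $\bar u_n$, which gives
$$
F_n\cdot\bar u_n=(\lambda-\nu^2)\|u_n\|^2+i\nu\,b(u_n,\bar u_n),\qquad b(u_n,\bar u_n)\ge\alpha\lambda\|u_n\|^2 .
$$
Hence $\|F_n\|^2\ge|p(\lambda,\nu)|^2\|u_n\|^2>L^2\|J(u_n,i\nu u_n)\|^2$ by Lemma \ref{L-min}. On the other hand, the argument leading to \eqref{aver} shows, using only \eqref{lip}, that
$$
\sum_{n\ge1}\|F_n\|^2\le L^2\sum_{n\ge1}\|J(u_n,in\omega u_n)\|^2 .
$$
This is a contradiction.
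\end{proof}

\section{Simple eigenvalues -- proof of Theorem \ref{T-simple}}
Since $|s|\le(\lambda+\omega^2)(L^2+\Phi)$, we have
\begin{equation}\label{rho-neg}
\rho\le-\frac{\Phi-L^2}{\Phi+L^2}\qquad\text{whenever }\Phi\ge L^2 .
\end{equation}

\begin{lm}\label{L-rho}
If $\omega\ge\frac78\Omega$ and $\lambda\ge0$, then $\rho(\lambda,\omega)<\frac56$, and $\rho(\lambda,n\omega)<-\frac12$ for all $n\ge2$.
\end{lm}
\begin{proof}
For $n\ge2$, Lemma \ref{L-min} gives $\Phi(\lambda,n\omega)\ge(7/4)^2L^2>3L^2$. The second claim now follows from \eqref{rho-neg}.

For the first claim, put $x:=\lambda/\omega^2$, $a:=\alpha^2\omega^2$, $y:=L^2/\omega^2$, $r:=8/7$ and $c:=\sqrt2/r$. Expanding the squares, one finds
$$
|s|^2-h^2=4L^2\omega^2\bigl((\lambda-\omega^2)^2+\alpha^2\lambda^3-L^2\lambda\bigr).
$$
Therefore $\rho=\eta/\sqrt{\eta^2+4q}$, where
$$
\eta:=1+x-\frac{(1-x)^2}{y}-\frac ay\,x^2,\qquad q:=\frac{(1-x)^2}{y}+\frac ay\,x^3-x .
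$$
Since $r\omega\ge\Omega$, Lemma \ref{L-min} gives $y\le r^2m(r^2a)<r^4a/(2+r^2a)$. Thus $y<r^2$ and $a/y>c^2/(r^2-y)$. The Cauchy--Schwarz inequality $b_1^2/y+b_2^2/(r^2-y)\ge(b_1+b_2)^2/r^2$ now yields
$$
\eta\le1+x-r^{-2}(|1-x|+cx)^2,\qquad q\ge r^{-2}(1-x+cx^{3/2})^2-x .
$$
The bound for $\eta$ increases on $[0,1]$ and decreases on $[1,\infty)$, because $2c(c-1)<r^2<2c(c+1)$. So $\eta\le2-2r^{-4}<5/6$.

The convex function $1-x+cx^{3/2}$ lies above its tangent at $x=18/25$, which is exactly $0.622+0.575x$. Minimizing a quadratic polynomial, we obtain
$$
q\ge r^{-2}(0.622+0.575x)^2-x\ge\frac{0.622}{0.575}-\frac{r^2}{4\cdot0.575^2}>0.094>\frac1{12}.
$$
Hence either $\rho\le0$, or $\rho^2<\frac{25/36}{25/36+1/3}<\frac{25}{36}$.
\end{proof}

Let $(e_k)$ be a real orthonormal basis with $Ae_k=\lambda_ke_k$. For $z=\sum z_ke_k$ we have
\begin{equation}\label{diag}
H_\omega(z)=\sum_k\rho(\lambda_k,\omega)\,|s(\lambda_k,\omega)z_k^2|,\qquad S_\omega(z)=\sum_ks(\lambda_k,\omega)z_k^2 .
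\end{equation}

\begin{proof}[Proof of Theorem \ref{T-simple}{\em (i)}]
Assume (c). Take $z=z_je_j+z_ke_k$ with $s(\lambda_j,\omega)z_j^2=1$ and $s(\lambda_k,\omega)z_k^2=-1$. Then $H_\omega(z)\ge0=S_\omega(z)$, and Lemma \ref{L-lin} gives (b). This step works for every $T$. Clearly (b) implies (a).

Now let $u$ be as in (a), and suppose that (c) fails. By Lemma \ref{L-rho}, $N(n\omega)=0$ for $n\ge2$. So, by Theorem \ref{T-gen}(i), $\kappa:=\rho(\lambda_j,\omega)\ge0$ for some $j$. Then $\rho(\lambda_k,\omega)<-\kappa$ for all $k\ne j$, and $\kappa<\frac56<\sin1$.

Let $\mu$ be the convex combination of the uniform probability measures on $[-1,1]$ and on $[-\pi,\pi]$, with weights $\kappa/\sin1$ and $1-\kappa/\sin1$. Its Fourier coefficients
$$
\kappa_n:=\int e^{in\psi}\,d\mu(\psi)=\frac{\kappa}{\sin1}\cdot\frac{\sin n}{n},\qquad n\geq 1,
$$
satisfy $\kappa_1=\kappa$ and $|\kappa_n|\le\frac12$ for $n\ge2$. Put $u_{n,k}:=u_n\cdot e_k$ and $w_{n,k}:=|s(\lambda_k,n\omega)u_{n,k}^2|$. The numbers $w_{n,k}$ are summable by \eqref{fourier}. Choose $\phi$ such that $e^{i\phi}s(\lambda_j,\omega)u_{1,j}^2=w_{1,j}$.

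We write \eqref{refl} at $\phi+\psi$ and integrate with respect to $d\mu(\psi)$. This multiplies each $S_{n\omega}(u_n)$ by $\kappa_n$. By \eqref{diag}, the two terms containing $w_{1,j}$ cancel, and we obtain
$$
0\le\sum_{k\ne j}\bigl(\rho(\lambda_k,\omega)+\kappa\bigr)w_{1,k}+\sum_{n\ge2}\sum_k\bigl(\rho(\lambda_k,n\omega)+\tfrac12\bigr)w_{n,k}.
$$
All the coefficients here are negative, so $w_{n,k}=0$ for $(n,k)\ne(1,j)$. As $u$ is nonstationary, $w_{1,j}>0$. But then \eqref{refl} at $\phi$ reads $(\kappa-1)w_{1,j}\ge0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-simple}{\em (ii)}]
Let $\lambda_k=k^4$, $\varepsilon:=(4^{10}+9^{10})^{-1/2}$, $\kappa:=1/(1+\varepsilon^2)$ and $L:=\sqrt\kappa\,\alpha$. The number $\alpha$ will be taken small. The function
$$
u(t):=\cos t\;e_1+\varepsilon\sin4t\;e_2+\varepsilon\sin9t\;e_3
$$
satisfies $\ddot u+Au=0$, so the left-hand side of \eqref{hyp} equals $F:=\alpha A\dot u$. Let $\Delta$ denote the difference of the values at times $\sigma+\tau$ and $\sigma-\tau$. Using $|\sin n\tau|\le n|\sin\tau|$, and likewise for $\sigma$, we get
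$$
\|\Delta F\|^2=4\alpha^2\Bigl(\cos^2\sigma\sin^2\tau+\varepsilon^2\sum_{n\in\{4,9\}}n^6\sin^2n\sigma\,\sin^2n\tau\Bigr)\le4\alpha^2\sin^2\tau .
$$
Since $|\sin\tau|=|\sin(9\tau-2\cdot4\tau)|\le|\sin9\tau|+2|\sin4\tau|$, we also have
$$
\|\Delta J(u,\dot u)\|^2=4\sin^2\tau+4\varepsilon^2\sum_{n\in\{4,9\}}n^2\sin^2n\tau\ge4(1+\varepsilon^2)\sin^2\tau .
$$
Thus $J(u(t),\dot u(t))\mapsto F(t)$ is an $L$-Lipschitz map from a subset of a six-dimensional Euclidean space into a three-dimensional one. By Kirszbraun's theorem \cite{K}, it extends to that whole space with the same Lipschitz constant. Composing the extension with the orthogonal projection and with $J$, we obtain an admissible $f$ with a solution of period $T=2\pi$. By \eqref{two-sided}, $(T/T_0)^2=\Omega^2<L^2+\sqrt{2\kappa}<\sqrt2$ for small $\alpha$.

Suppose now that a linear admissible $f$ has a nonstationary periodic solution. Pick a nonzero Fourier coefficient $z$ of this solution, with frequency $\nu>0$. By \eqref{fourier} and linearity, $\re(e^{i\nu t}z)$ is also a solution, so \eqref{refl} gives
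\begin{equation}\label{HS}
H_\nu(z)\ge|S_\nu(z)| .
\end{equation}
In particular, $\Phi(\lambda_j,\nu)\le L^2$ for some $j$, whence $\nu\le\Omega<2^{1/4}$. As $\Phi(\lambda,\nu)\ge(\sqrt\lambda-\nu)^2$, for small $\alpha$ we must have $j=1$ and $|\nu-1|\le L$. Moreover, $\Phi(\lambda_k,\nu)\ge4$ for $k\ge2$, so \eqref{rho-neg} gives $\rho(\lambda_k,\nu)\le-1+L^2/2$ for these $k$. At $\lambda=1$ we use $h\geq 0$, $|p|^2\ge\alpha^2\nu^2$ and $|s|\ge|p|^2-L^2|1-\nu^2|$ to get
$$
\rho(1,\nu)\le\frac{\kappa(1+\nu^2)-\nu^2}{\nu^2-\kappa|1-\nu^2|}=2\kappa-1+O(\alpha).
$$
Hence, for small $\alpha$, $\rho(\lambda_1,\nu)<\kappa$ and $\rho(\lambda_k,\nu)<-\kappa$ for all $k\ge2$. With $w_k:=|s(\lambda_k,\nu)z_k^2|$, formula \eqref{diag} yields
$$
H_\nu(z)<\kappa\Bigl(w_1-\sum_{k\ge2}w_k\Bigr)\le\kappa|S_\nu(z)|,
$$
which contradicts \eqref{HS}.
\end{proof}

\section{Application to damped beams}
We return to the example of \cite[Section 6]{CK},
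\begin{equation}\label{beam}
u_{tt}+\alpha u_{txxxx}+\delta u_t+u_{xxxx}=g(x,u,u_t,u_x,u_{xx}),\qquad x\in(0,l).
\end{equation}
Here $\delta\ge0$, and $g$ is continuous and $L$-Lipschitz in its last four arguments with respect to the Euclidean norm. The ends are hinged ($u=u_{xx}=0$) or clamped ($u=u_x=0$), and for the moment $u$ may be vector-valued.

Let $A:=\partial_x^4$ in $L^2(0,l)$, with first eigenvalue $\lambda_1$. Then $\|A^{1/2}u\|=\|u_{xx}\|$, $\|u\|^2\le\lambda_1^{-1}\|u_{xx}\|^2$ and $\|u_x\|^2\le\|u\|\,\|u_{xx}\|$. Proposition \ref{P-form} therefore gives, for every $\delta\ge 0$,
$$
T\ge T_0(\alpha,\widetilde L),\qquad\widetilde L:=L\bigl(1+\lambda_1^{-1/2}+\lambda_1^{-1}\bigr)^{1/2}.
$$
If $g=g(x,u_t,u_{xx})$, one may take $\widetilde L=L$, and the bound is then attained by a hinged beam with values in $\R^2=\C$. Indeed, let $\delta=0$, $l=\pi\lambda_0^{-1/4}$ and
$$
g=-\frac{p(\lambda_0,\Omega)}{\lambda_0+\Omega^2}\bigl(\sqrt{\lambda_0}\,u_{xx}+i\Omega u_t\bigr).
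$$
This $g$ has Lipschitz constant $\Phi(\lambda_0,\Omega)^{1/2}=L$, and $u=e^{i\Omega t}\sin(\pi x/l)$ solves \eqref{beam}.

For scalar beams, the pointwise form of the nonlinearity leads to a better bound.

\begin{thm}\label{T-beam}
Let $u$ be a real-valued nonstationary $T$-periodic solution of \eqref{beam} with hinged ends.

{\em (i)} If $g=g(x,u_t,u_{xx})$, then
$$
T\ge\frac{2\pi}{\Omega_1},\qquad\text{where}\quad\Omega_1^2:=\max_{0\le\lambda\le L/\alpha}\Bigl(\lambda+\sqrt{\lambda(L^2-\alpha^2\lambda^2)}\Bigr).
$$
For all $\alpha,L>0$, equality occurs with $\delta=0$ and suitable $l$ and $g$.

{\em (ii)} For general $g$ and fixed $L$, one has $T\ge(2\pi-o(1))\sqrt{\alpha/L}$ as $\alpha\to0$, uniformly in $l$, $\delta$ and $g$. For $\delta=0$ and any fixed $l$, the constant $2\pi$ is optimal.
\end{thm}

\noindent As $\alpha L\to\infty$, the bound in (i) is of order $\alpha^{1/4}L^{-3/4}$, which is much larger than $T_0\sim2\pi/L$. The proof applies Stokes' theorem at each point of the beam, in the spirit of Bendixson's criterion (compare \cite{LM}).

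\begin{lm}\label{L-stokes}
Let $G:\R^d\to\R$, $d\ge2$, be $L$-Lipschitz, and let $Z:\R\to\R^d$ be $T$-periodic and locally of class $H^1$. Put $\omega:=2\pi/T$ and $D_j:=\|\dot Z_j\|_{L^2(0,T)}$. If $a_1^2+a_2^2=1$, then
\begin{equation}\label{stokes}
\omega\int_0^TG(Z)\,(a_1\dot Z_1+a_2\dot Z_2)\,dt\le L\Bigl(D_1D_2+(D_1+D_2)\sum_{j\ge3}D_j\Bigr).
\end{equation}
\end{lm}
\begin{proof}
By mollifying $G$ and truncating the Fourier series of $Z$, we may assume that both are smooth. Let $W$ be the harmonic map of the unit disc with $W(e^{i\omega t})=Z(t)$. Then
$$
\|\nabla W_j\|_{L^2}^2=2\pi\sum_{n\in\mathbb Z}|n|\,|(Z_j)_n|^2\le D_j^2/\omega .
$$
By Stokes' theorem, the integral in \eqref{stokes} equals the integral over the disc of
$$
(a_2\partial_1G-a_1\partial_2G)\,dW_1\wedge dW_2+\sum_{j\ge3}\partial_jG\;dW_j\wedge(a_1\,dW_1+a_2\,dW_2).
$$
It remains to use $|\nabla G|\le L$ and the Cauchy--Schwarz inequality.
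\end{proof}

\begin{proof}[Proof of Theorem \ref{T-beam}]
Write $|\cdot|_2$ for the norm of $L^2((0,l)\times(0,T))$ and $F$ for the right-hand side of \eqref{beam}. As in \eqref{fourier}, $(p(A,n\omega)+i\delta n\omega)u_n=F_n$ for $n\geq 1$. Taking the imaginary part of the symbol, we get $\alpha n\omega\|Au_n\|\le\|F_n\|$. So $A\dot u$, and by the equation also $\ddot u$, is square integrable.

For hinged ends, $A^{1/2}u=-u_{xx}$ and $\|A^{1/4}u\|=\|u_x\|$. Parseval's identity gives
\begin{align*}
I_1&:=\int_0^T\langle F,A^{1/2}\dot u\rangle\,dt=\alpha|A^{3/4}\dot u|_2^2+\delta|A^{1/4}\dot u|_2^2,\\
I_2&:=\int_0^T\langle F,\ddot u\rangle\,dt=|\ddot u|_2^2-|A^{1/2}\dot u|_2^2 .
\end{align*}
Define $c,\Lambda>0$ by $|\ddot u|_2=c\,\omega$ and $|A^{1/2}\dot u|_2=c\sqrt\Lambda$. Wirtinger's inequality gives $|\dot u|_2\le c$. By interpolation,
$$
|A^{3/4}\dot u|_2^2\ge|A^{1/2}\dot u|_2^3/|\dot u|_2\ge c^2\Lambda^{3/2},\qquad|\dot u_x|_2^2\le|\dot u|_2\,|A^{1/2}\dot u|_2\le c^2\Lambda^{1/2}.
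$$
In particular, $I_1\ge\alpha c^2\Lambda^{3/2}$ and $I_2=c^2(\omega^2-\Lambda)$.

For almost every $x$, apply Lemma \ref{L-stokes} to $Z=(-u_{xx},u_t,u,u_x)(x,\cdot)$, with $(a_1,a_2)$ the unit vector in the direction of $(I_1,I_2)$. Integrating in $x$, using the Cauchy--Schwarz inequality and dividing by $\omega c^2$, we obtain
\begin{equation}\label{key}
\sqrt{\alpha^2\Lambda^3+(\omega^2-\Lambda)^2}\le L\sqrt\Lambda+L\bigl(1+\sqrt\Lambda/\omega\bigr)\bigl(1+\Lambda^{1/4}\bigr).
\end{equation}

(i) Here the lemma is used with $d=2$, so the last term in \eqref{key} is absent. Thus $(\omega^2-\Lambda)^2\le\Lambda(L^2-\alpha^2\Lambda^2)$, which gives $\Lambda\le L/\alpha$ and $\omega\le\Omega_1$. For equality, let $\lambda>0$ be a maximizer in the definition of $\Omega_1$, and take
$$
l=\pi\lambda^{-1/4},\qquad g=\alpha\lambda u_t+\sqrt{L^2-\alpha^2\lambda^2}\,u_{xx},\qquad u=\cos(\Omega_1t)\sin(\pi x/l).
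$$

(ii) It is enough to consider sequences of solutions with $\alpha\to0$ and $\alpha\omega^2\ge L$, so that $\omega\to\infty$. Put $y:=\sqrt\Lambda/\omega$. From \eqref{key} we get
$$
|1-y|\le L\omega^{-2}\bigl(\omega+1+\sqrt{\omega y}\bigr),
$$
whence $y\to1$. Then \eqref{key} gives $\alpha\omega^3y^3\le L\omega(1+o(1))$, that is, $\alpha\omega^2\le L+o(1)$, as claimed.

For optimality, let $\lambda_k=(k\pi/l)^4$ be the largest eigenvalue with $\alpha\lambda_k\le L$, and take $\delta=0$ and $g=\alpha\lambda_ku_t$. Then $\cos(\sqrt{\lambda_k}\,t)\sin(k\pi x/l)$ is a solution, and $\alpha\lambda_k\to L$ as $\alpha\to0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BRQ} \textsc{Bernhardsson B., Rantzer A., Qiu L.:} \textit{Real perturbation values and real quadratic forms in a complex vector space}, Linear Algebra Appl. 270 (1998), 131--154.

\bibitem{BFM} \textsc{Busenberg S. N., Fisher D. C., Martelli M.:} \textit{Better bounds for periodic solutions of differential equations in Banach spaces}, Proc. Amer. Math. Soc. 98 (1986), 376--378.

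\bibitem{CK} \textsc{\'Cwiszewski A., Klinikowski W.:} \textit{Period estimates for autonomous evolution equations with Lipschitz nonlinearities}, arXiv:2010.05829 (2020).

\bibitem{HK} \textsc{Herzog G., Kunstmann P. C.:} \textit{Minimal periods for semilinear parabolic equations}, Arch. Math. 122 (2024), 559--573.

\bibitem{K} \textsc{Kirszbraun M. D.:} \textit{\"Uber die zusammenziehende und Lipschitzsche Transformationen}, Fund. Math. 22 (1934), 77--108.

\bibitem{LM} \textsc{Li Y., Muldowney J. S.:} \textit{On Bendixson's criterion}, J. Differential Equations 106 (1993), 27--39.

\bibitem{Q} \textsc{Qiu L., Bernhardsson B., Rantzer A., Davison E. J., Young P. M., Doyle J. C.:} \textit{A formula for computation of the real stability radius}, Automatica 31 (1995), 879--890.

\bibitem{RV1} \textsc{Robinson J. C., Vidal-L\'opez A.:} \textit{Minimal periods of semilinear evolution equations with Lipschitz nonlinearity}, J. Differential Equations 220 (2006), 396--406.

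\bibitem{RV2} \textsc{Robinson J. C., Vidal-L\'opez A.:} \textit{Minimal periods of semilinear evolution equations with Lipschitz nonlinearity revisited}, J. Differential Equations 254 (2013), 4279--4289.

\bibitem{Y} \textsc{Yorke J. A.:} \textit{Periods of periodic solutions and the Lipschitz constant}, Proc. Amer. Math. Soc. 22 (1969), 509--512.
\end{thebibliography}
\end{document}
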